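\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Fact}[theo]{Fact}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\PE}{\mathbb{P}^{\mathcal{E}}}
\newcommand{\EE}{\mathbb{E}^{\mathcal{E}}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{Local times and return times of a randomly biased walk on a Galton--Watson tree: a necessary and sufficient condition\\ for the scaling limit}
\author{Claude}
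\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a null recurrent randomly biased walk on a supercritical Galton--Watson tree with finite mean offspring. With no further integrability assumption, we show that near its singularity, the quenched Green function at the root is almost surely equivalent to a deterministic function times a random constant. We compute this function whenever the additive martingale is non-degenerate. This gives a necessary and sufficient condition for the stable scaling limits of local times and return times, which A.~Kagan obtained under moment and non-lattice assumptions. We also identify the constants in these limits, show that the non-lattice assumption can be dropped for $\kappa\geq2$ but not for $\kappa<2$, and obtain almost sure asymptotics in the slow regime.

\medskip
\noindent\textbf{MSC2020:} 60K37, 60J80, 60F17.\\
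\textbf{Keywords:} randomly biased walks, branching random walks, local times, return times, smoothing transform, regular variation.
\end{abstract}

\section{Introduction}

\subsection{The randomly biased walk on a marked tree}

Under a probability $\Pb$, let $\mathcal{E}=(\T,(V(x);\,x\in\T))$ be a real branching random walk started from a root $e$ with $V(e)=0$. Thus each vertex $x$ has a finite number $N(x)$ of children, and the families of displacements of the children of distinct vertices are i.i.d. We write $N=N(e)$, $|x|$ for the generation of $x$, $x^*$ for its parent, and $y\leq x$ if $y$ is $x$ or an ancestor of $x$. The tree is supercritical, $q<1$ is its extinction probability, and $\Pb^*$ is $\Pb$ conditioned on survival.

Attach an extra vertex $e^*$ to the root and give the edge $(x^*,x)$ the conductance $e^{-V(x)}$. Under the quenched probability $\PE$, the walk $\X=(X_n)_{n\geq0}$ starts from $e$ and crosses the edges adjacent to its position with probabilities $p^{\mathcal E}(\cdot,\cdot)$ proportional to their conductances. The annealed probability is $\mathbb{P}^*=\Eb^*[\PE(\cdot)]$. Put
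\[
\psi(t):=\log\Eb\Big[\sum_{|x|=1}e^{-tV(x)}\Big],\qquad W_n:=\sum_{|x|=n}e^{-V(x)}.
\]
As in \cite{Kagan}, $\psi$ is taken finite on $[0,1]$, and $\psi'(1)$ denotes the left derivative. The model goes back to R.~Lyons and R.~Pemantle \cite{LP}. In their classification, completed by G.~Faraud \cite{Faraud}, null recurrence belongs to the regime $\psi(1)=0$, $\psi'(1)\leq0$. The case $\psi'(1)=0$ is called the slow regime.

\subsection{Main results}

We work in this whole regime.

\begin{Ass}\label{A1}
$1<\Eb[N]<\infty$, $\psi(1)=0$ and $\psi'(1)\leq0$.
\end{Ass}

\noindent The walk is then recurrent, see \eqref{second} below. Our only other hypothesis is that it is null recurrent.

\begin{Ass}\label{A2}
$\sum_{x\in\T}e^{-V(x)}=\infty$, $\Pb^*$-almost surely.
\end{Ass}

\noindent Both assumptions are in force throughout the paper. Let $W_\infty$ be the limit of the martingale $(W_n)$. By Biggins' theorem \cite{Biggins,Lyons}, $W_\infty\not\equiv0$ if and only if $\psi'(1)<0$ and $\Eb[W_1\log^+W_1]<\infty$. In that case $\Eb[W_\infty]=1$ and $W_\infty>0$ $\Pb^*$-almost surely, so Assumption \ref{A2} is automatic.

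We are interested in the local time and in the successive hitting times of $e^*$:
\[
\cL^n:=\sum_{k=1}^n\un_{\{X_k=e^*\}},\qquad T^0:=0,\quad T^j:=\inf\{k>T^{j-1};\,X_k=e^*\}.
\]
Let $\kappa:=\inf\{t>1;\,\psi(t)=0\}$. When $\psi'(1)<0$, the exponent $1/(\kappa\wedge2)$ of $\cL^n$ appears in the work of P.~Andreoletti and P.~Debs \cite{AD}. Under the conditions
\begin{equation}\label{moments}
\psi'(1)<0,\qquad \Eb\big[W_1^{\kappa\wedge2}\big]<\infty,\qquad \Eb\Big[\sum_{|x|=1}(-V(x))^+e^{-\kappa V(x)}\Big]<\infty\ \text{ if }\kappa\leq2,
\end{equation}
Y.~Hu \cite{Hu} found the limit law of the local time for $\kappa>2$, and its order of magnitude for $\kappa\leq2$. The closest result to ours is due to A.~Kagan \cite{Kagan}, who proved functional limit theorems for $\cL^n$ and $T^j$ for all $\kappa\in(1,\infty)$. He assumes \eqref{moments}, that $\psi$ is finite in a neighbourhood of $[1,\kappa]$, and that the displacements are non-lattice. His proof uses the multi-type trees of E.~A\"id\'ekon and L.~de Raph\'elis \cite{AR,dR}. For a constant bias and an offspring law with regularly varying tail, scaling limits of the walk were studied by D.~Qian and Y.~Xiao \cite{QX}. In the slow regime, Y.~Hu and Z.~Shi \cite{HS16} proved asymptotics for the local time which hold in $\Pb^*$-probability.

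Let $(S_j)_{j\geq0}$ be the random walk of the many-to-one formula, taken independent of $\mathcal E$: $S_0=0$ and $\Eb[f(S_1)]=\Eb[\sum_{|x|=1}e^{-V(x)}f(V(x))]$. Its drift is $-\psi'(1)$. When $W_\infty\not\equiv0$ the drift is positive, and we can define
\begin{equation}\label{Phi}
H:=\sum_{j\geq0}e^{-S_j},\qquad
\Phi(u):=\Eb\bigg[\frac{(uW_\infty)^2}{(1+uHW_\infty)(1+u(H-1)W_\infty)}\bigg],\quad u\geq0.
\end{equation}
The function $\Phi$ is continuous and strictly increasing, with $\Phi(0)=0$.

For $\gamma\in[1,2]$, let $\xi$ be the subordinator with $\mathtt{E}[e^{-\lambda\xi(\alpha)}]=e^{-\alpha\lambda^{1/\gamma}}$, independent of $\mathcal E$, and let $\xi^{-1}(t):=\inf\{\alpha;\,\xi(\alpha)>t\}$. For $\gamma\in(1,2)$, $\xi$ and $\xi^{-1}$ are the first passage process and the running maximum of the stable process $Y^{(\gamma)}$ of \cite{Kagan}. For $\gamma=2$ they are those of $\sqrt2B$, where $B$ is a standard Brownian motion.

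\begin{theo}\label{ThLimit}
The following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item With positive $\Pb^*$-probability, there are numbers $b_n>0$, possibly depending on $\mathcal E$, such that $\cL^n/b_n$ converges in law under $\PE$ to a finite non-constant random variable.
\item $W_\infty\not\equiv0$, and $\Phi$ is regularly varying at $0$ with some index $\gamma\in(1,2]$.
\end{enumerate}
When they hold, set $b_n:=1/\Phi^{-1}(2/n)$. Then
\begin{equation}\label{FCLT}
\bigg(\Big(\frac{\cL^{\lfloor nt\rfloor}}{b_n}\Big)_{t\geq0},\ \Big(\frac{T^{\lfloor\alpha b_n\rfloor}}{n}\Big)_{\alpha\geq0}\bigg)
\underset{n\to\infty}{\longrightarrow}
\bigg(\Big(\frac{\xi^{-1}(t)}{W_\infty}\Big)_{t\geq0},\ \big(\xi(\alpha W_\infty)\big)_{\alpha\geq0}\bigg)
\end{equation}
in law on $D([0,\infty))^2$ with the product Skorokhod topology. This holds under $\PE$ for $\Pb^*$-almost every $\mathcal E$, and under $\mathbb{P}^*$.
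\end{theo}

Theorem \ref{ThLimit} comes from an estimate on the return time which needs no regular variation. Let $\tau:=T^1+1$, which is distributed as the duration of an excursion from $e^*$, and put
\[
\beta_\eps:=1-\EE\big[(1-\eps)^{\tau/2}\big],\qquad\eps\in(0,1).
\]
Thus $1/\beta_\eps=\sum_{n\geq0}(1-\eps)^n\,\PE_{e^*}(X_{2n}=e^*)$ is the Green function of the walk started from $e^*$.

\begin{theo}\label{ThReturn}
There are a deterministic function $a$ and a random variable $W$ such that, $\Pb^*$-almost surely,
\[
\lim_{\eps\to0}\frac{\beta_\eps}{a(\eps)}=W\in(0,\infty).
\]
If $W_\infty\not\equiv0$, one can take $W=W_\infty$ and $a=\Phi^{-1}$.
\end{theo}

Under \eqref{moments}, the first assertion is due to Hu \cite{Hu}, who determined $a$ exactly for $\kappa>2$ and up to bounded factors for $\kappa\leq2$. The next theorem evaluates $\Phi$. Put
\[
L(x):=\Eb\big[W_\infty^2\un_{\{W_\infty\leq x\}}\big],\qquad c_1:=\Eb\Big[\sum_{x\neq y,\ |x|=|y|=1}e^{-V(x)-V(y)}\Big].
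\]

\begin{theo}\label{ThPhi}
Assume $W_\infty\not\equiv0$.
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ is regularly varying with index $2$ if and only if $L$ is slowly varying at infinity. In that case $\Phi(u)\sim u^2L(1/u)$ as $u\to0$.
\item If $\kappa=2$ and \eqref{moments} holds, then $L(x)\sim c_1(\log x)/\psi'(2)$, where $\psi'(2)$ is the left derivative. The displacements may be lattice.
\item If $\Pb(W_\infty>x)$ is regularly varying with index $-\gamma$, where $\gamma\in(1,2)$, then as $u\to0$,
\[
\Phi(u)\sim\frac{\pi\gamma}{|\sin\pi\gamma|}\,\Eb\big[H^{\gamma-1}-(H-1)^{\gamma-1}\big]\,\Pb(W_\infty>1/u).
\]
\end{enumerate}
\end{theo}

\begin{remark}[Comparison with \cite{Kagan}]
Under the assumptions of \cite{Kagan}, one of these three cases applies. For $\kappa>2$, $L(\infty)=c_0:=c_1/(1-e^{\psi(2)})$. For $\kappa<2$, Q.~Liu \cite[Theorem 2.2]{Liu} proved that $x^\kappa\Pb(W_\infty>x)$ has a limit $\bar c\in(0,\infty)$. So \eqref{FCLT} contains Theorems 1.1 and 1.2 of \cite{Kagan}.

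For $\kappa\leq2$ these theorems involve a product $C_\infty c_\kappa$. Here $C_\infty=\Eb[H^{-2}]$, and $c_\kappa$ is the tail constant of a functional of the edge local times, obtained in \cite{dR} through a limit which is not evaluated there. Comparing the normalisations gives
\[
C_\infty c_\kappa=\Gamma(1+\kappa)\,\Eb\big[H^{\kappa-1}-(H-1)^{\kappa-1}\big]\,\bar c\quad(\kappa<2),\qquad C_\infty c_2=\frac{c_1}{\psi'(2)}.
\]
The expectation is the one in Goldie's formula \cite{Goldie} for the tail of $H$. Note also that in general $\gamma$ need not equal $\kappa\wedge2$, since a heavy tail of $W_\infty$ may come from $W_1$.
\end{remark}

One may ask whether (b) always holds under \eqref{moments}, and whether Theorem \ref{ThPhi}\,(iii) has a converse. Both answers are negative.

\begin{theo}\label{ThEx}
Let $\gamma\in(1,2)$.
\begin{enumerate}[label=(\roman*)]
\item There is a lattice environment with $\kappa=\gamma$ which satisfies all the other assumptions of \cite{Kagan}, and for which (a) fails.
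\item There is an environment for which (b) holds with index $\gamma$, although $\Pb(W_\infty>x)$ is not regularly varying with index $-\gamma$.
\end{enumerate}
\end{theo}

\noindent A lattice obstruction of a similar nature is known for transient walks \cite{BFGH}. Our last result concerns local probabilities and the slow regime.

\begin{coro}\label{Coro}
\begin{enumerate}[label=(\roman*)]
\item Suppose that the function $a$ of Theorem \ref{ThReturn} is regularly varying with index $1/\gamma$, where $\gamma\in[1,2]$. This is the case under (b). Then, $\Pb^*$-almost surely,
\[
\PE(X_{2n+1}=e^*)\sim\frac{1}{\Gamma(1/\gamma)\,W\,n\,a(1/n)},
\]
and if $\gamma>1$,
\[
\PE(T^1=2n+1)\sim\frac{W\,a(1/n)}{\gamma\,\Gamma(1-1/\gamma)\,n}.
\]
\item Suppose that $\psi'(1)=0$, and that $\psi(-\delta)$, $\psi(1+\delta)$ and $\Eb[N^{1+\delta}]$ are finite for some $\delta>0$. Let $\sigma^2:=\psi''(1)$ and $D_\infty:=\lim_n\sum_{|x|=n}V(x)e^{-V(x)}$. Then, for $\Pb^*$-almost every environment,
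\[
(\log n)\,\PE(X_{2n+1}=e^*)\to\frac{\sigma^2}{2D_\infty},\qquad
\frac{\log n}{n}\cL^n\to\frac{\sigma^2}{4D_\infty}\ \text{ in $\PE$-probability}.
\]
\end{enumerate}
\end{coro}

\noindent The limits in (ii) are those of \cite{HS16}. What is new is that they hold for almost every environment. For $\kappa>2$, (i) gives $\PE(X_{2n+1}=e^*)\sim(c_0/\pi n)^{1/2}/W_\infty$. For $\kappa\geq2$, the constants printed in \cite[Corollary 1.4]{Kagan} are larger than ours by a factor $\sqrt2$. Our constant agrees with the case of a regular tree with constant bias, where the distance to $e^*$ is a reflected simple random walk.

We do not treat $\Eb[N]=\infty$. When $W_\infty\equiv0$ and the hypotheses of Corollary \ref{Coro}\,(ii) fail, we only know $a$ through its definition \eqref{defa} below.

\subsection{A concave recursion on the tree}

Let $\beta_\eps(x)$ be the variable $\beta_\eps$ computed in the subtree rooted at $x$, with potential $V-V(x)$. Decomposing the walk into its excursions to the children of $x$ gives
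\begin{equation}\label{rec}
\beta_\eps(x)=\frac{\eps+B_\eps(x)}{1+B_\eps(x)},\qquad B_\eps(x):=\sum_{y:\,y^*=x}e^{V(x)-V(y)}\beta_\eps(y).
\end{equation}
Write $B_\eps=B_\eps(e)$. We have $\Eb[B_\eps]=\Eb[\beta_\eps]$, $\beta_\eps+\beta_\eps B_\eps=\eps+B_\eps$ and $\beta_\eps\leq\eps+B_\eps$. Hence
\begin{equation}\label{second}
\Eb[\beta_\eps B_\eps]=\eps,\qquad\Eb[\beta_\eps^2]\leq2\eps.
\end{equation}
The recursion and this identity are taken from \cite{Hu}; see also \cite{HS07,Rousselin}.

By \eqref{second}, $\beta_\eps\downarrow0$ almost surely as $\eps\downarrow0$, so the walk is recurrent. By concavity in $\eps$,
\begin{equation}\label{mono}
\beta_\eps/\eps\ \uparrow\ \EE[\tau/2]=\sum_{x\in\T}e^{-V(x)}\qquad\text{as }\eps\downarrow0.
\end{equation}
Define $a(\eps)$, $m(\eps)$ and $Y_\eps$ by
\begin{equation}\label{defa}
\Eb^*\big[e^{-\beta_\eps/a(\eps)}\big]=\frac12,\qquad m(\eps):=\frac{a(\eps)}{\eps},\qquad Y_\eps:=\frac{\beta_\eps}{a(\eps)}.
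\end{equation}
As $\eps\downarrow0$, we have $a(\eps)\downarrow0$ and, by Assumption \ref{A2}, $m(\eps)\uparrow\infty$. These two monotonicities make $a$ and $m$ continuous. Moreover
\begin{equation}\label{Ybounds}
\Eb[Y_\eps\wedge1]\geq\frac{1-q}{2},\qquad\Eb[Y_\eps^2]\leq\frac{2}{a(\eps)m(\eps)},\qquad\text{hence}\quad a(\eps)=O(\eps^{1/2}).
\end{equation}

\begin{prop}\label{Prop}
\begin{enumerate}[label=(\roman*)]
\item As $\eps\to0$, $Y_\eps$ converges $\Pb$-almost surely to a finite limit $W$, which is positive exactly on survival.
\item If $W_\infty\not\equiv0$, then $W$ is a constant multiple of $W_\infty$ and the convergence holds in $L^1(\Pb)$.
\item If $a(\eps)\geq\eps^r$ for some $r<1$ and all small $\eps$, then $W_\infty\not\equiv0$.
\end{enumerate}
\end{prop}

\section{Proofs of the main results}

In this section we admit Proposition \ref{Prop}, which is proved in Section \ref{SecProp}. The $L^1$ convergence of $Y_\eps$ does not allow us to replace $\beta_\eps$ by $a(\eps)W$ in \eqref{second}, because that expectation may be carried by values of $\beta_\eps$ of order one. We therefore look for another functional of the law of $\beta_\eps$ which is equivalent to $\eps$ and is stable under this replacement. Standard facts on regular variation (uniform convergence, Potter's bounds, Karamata's Tauberian theorem, the monotone density theorem) are taken from \cite[Chapter 1]{BGT}.

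\subsection{Preliminary results}

For $u_1,\dots,u_k\in[0,1]$, let $\Psi(u):=\sum_iu_i-1+\prod_i(1-u_i)$. Let $\zeta$ be an exponential variable of mean one, independent of everything else. For an integrable random variable $Q\geq0$, set
\[
g_Q(t):=\Eb[1-e^{-tQ}],\qquad
\rho_Q(t):=\Eb\Big[\Psi\Big(\big(g_Q(te^{-V(x)})\big)_{|x|=1}\Big)\Big],\qquad
R_Q(h):=\frac{\Eb[\rho_Q(\zeta h)]}{h}.
\]
Let $\widehat Q:=\sum_{|x|=1}e^{-V(x)}Q_x$, where the $Q_x$ are independent copies of $Q$, independent of the first generation.

\begin{lemm}\label{LemR}
\begin{enumerate}[label=(\roman*)]
\item With $S_1$ independent of $Q$,
\[
R_Q(h)=\Eb\Big[\frac{Q}{1+he^{-S_1}Q}\Big]-\Eb\Big[\frac{\widehat Q}{1+h\widehat Q}\Big].
\]
\item If $c\,g_Q\leq g_{Q'}+d$ for a constant $c\in[0,1]$ and a function $d\geq0$, then
\[
c^2\rho_Q(t)\leq\rho_{Q'}(t)+\Eb\Big[\sum_{|x|=1}d(te^{-V(x)})\Big].
\]
\end{enumerate}
\end{lemm}

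\begin{proof}
By independence,
\begin{equation}\label{rho}
\rho_Q(t)=\Eb\Big[\sum_{|x|=1}g_Q(te^{-V(x)})\Big]-g_{\widehat Q}(t).
\end{equation}
Since $\Eb[1-e^{-\zeta y}]=y/(1+y)$, this gives (i).

For (ii), write $\Psi(u)=\sum_iu_i\big(1-\prod_{j<i}(1-u_j)\big)$. The function $c\mapsto1-\prod_{j<i}(1-cu_j)$ is concave on $[0,1]$ and vanishes at $0$, so $\Psi(cu)\geq c^2\Psi(u)$. The claim follows because all partial derivatives of $\Psi$ lie in $[0,1]$.
\end{proof}

We now average $R_Q$ over the law of $H$, which is invariant under $h\mapsto1+he^{-S_1}$. This law also governs the spinal chain of edge local times in \cite{AR}.

\begin{lemm}\label{LemId}
If $W_\infty\not\equiv0$, then $\Eb[R_{uW_\infty}(H)]=\Phi(u)$ for all $u>0$, and $\Eb[R_{\beta_\eps}(H)]\sim\eps$ as $\eps\to0$.
\end{lemm}

\begin{proof}
The product of $H$ and an independent copy of $e^{-S_1}$ has the law of $H-1$. Hence, with $H$ independent of $Q$ and $\widehat Q$,
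\[
\Eb[R_Q(H)]=\Eb\Big[\frac{Q}{1+(H-1)Q}\Big]-\Eb\Big[\frac{\widehat Q}{1+H\widehat Q}\Big].
\]
For $Q=uW_\infty$, $\widehat Q$ has the law of $Q$, and we get $\Phi(u)$. For $Q=\beta_\eps$, $\widehat Q$ has the law of $B_\eps$. Reducing to a common denominator and using $\beta_\eps+\beta_\eps B_\eps-B_\eps=\eps$, we get
\[
\Eb[R_{\beta_\eps}(H)]=\eps\,\Eb\Big[\frac{1}{(1+(H-1)\beta_\eps)(1+HB_\eps)}\Big].
\]
The last expectation tends to $1$ by bounded convergence.
\end{proof}

\begin{lemm}\label{LemG}
Assume $W_\infty\not\equiv0$ and $c_1<\infty$. Let $G(t):=\Eb[tW_\infty^2/(1+tW_\infty)]$ and $R:=R_{W_\infty}$. Then
\[
R(t)=G(t)-\Eb[G(te^{-S_1})],\qquad G(t)=\sum_{n\geq0}\Eb[R(te^{-S_n})].
\]
Moreover $0\leq R\leq1$, and $R(t)/t\uparrow c_1$ as $t\downarrow0$.
\end{lemm}

\begin{proof}
Since $G(t)=1-\Eb[W_\infty/(1+tW_\infty)]$, the first identity is Lemma \ref{LemR}\,(i). The second follows by iteration, because $0\leq G\leq1$, $G(0+)=0$ and $S_n\to\infty$. Finally, write $W_\infty=\sum_{|x|=1}w_x$ with $w_x=e^{-V(x)}W_\infty(x)$, where $W_\infty(x)$ is the martingale limit in the subtree of $x$. Then
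\[
R(t)=\Eb\Big[\sum_{|x|=1}\Big(\frac{w_x}{1+tw_x}-\frac{w_x}{1+tW_\infty}\Big)\Big]
=t\,\Eb\Big[\sum_{x\neq y}\frac{w_xw_y}{(1+tw_x)(1+tW_\infty)}\Big],
\]
and monotone convergence applies.
\end{proof}

We also use the converse part of the Darling--Kac theorem, in the following special case.

\begin{Fact}[\cite{DK}; see also {\cite[\S8.11]{BGT}}]\label{DK}
Consider a state of an irreducible recurrent Markov chain, with return time $\tau$. Suppose that the number of visits to this state up to time $n$, divided by some positive sequence, converges in law to a finite non-constant variable. Then $\lambda\mapsto1-\mathtt{E}[e^{-\lambda\tau}]$ is regularly varying at $0$ with an index in $[0,1)$.
\end{Fact}

\subsection{Proofs of Theorems \ref{ThLimit} to \ref{ThEx} and of Corollary \ref{Coro}}

\begin{proof}[Proof of Theorem \ref{ThReturn}]
The first assertion is Proposition \ref{Prop}\,(i). Assume $W_\infty\not\equiv0$. By Proposition \ref{Prop}\,(ii), we may multiply $a$ by a constant so that $Y_\eps\to W_\infty$ almost surely and in $L^1$. Write $a=a(\eps)$, $g=g_{W_\infty}$ and $\tilde g_\eps(t)=\Eb[1-e^{-tY_\eps};\,\text{survival}]$.

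Both $|g_{Y_\eps}(t)-g(t)|$ and $|\tilde g_\eps(t)-g(t)|$ are at most $t\,\Eb|Y_\eps-W_\infty|$, and $g$ is concave. Hence $g_{Y_\eps}/g$ and $\tilde g_\eps/g$ tend to $1$ uniformly on every interval $(0,t_0]$. The functions $\tilde g_\eps$ and $g$ are non-decreasing and bounded by $1-q=g(\infty)$. Therefore $\tilde g_\eps/g\to1$ uniformly on the whole of $(0,\infty)$.

If $q>0$, then $\Eb[W_n;\,\text{extinction}]=q\,\Eb[W_1q^{N-1}]^n$. This is summable in $n$, because $\Pb(N\geq2)>0$. By \eqref{mono}, it follows that $0\leq g_{Y_\eps}(t)-\tilde g_\eps(t)\leq Ct\eps/a$ for a constant $C$. Replacing $t$ by $at$, we find $c_\eps\leq1$ with $c_\eps\to1$ such that, for all $t>0$,
\[
c_\eps\,g_{aW_\infty}(t)\leq g_{\beta_\eps}(t),\qquad c_\eps\,g_{\beta_\eps}(t)\leq g_{aW_\infty}(t)+C\eps t\un_{\{at>1\}}.
\]
Apply Lemma \ref{LemR}\,(ii) at $t=\zeta H$, divide by $H$ and take expectations. With the first part of Lemma \ref{LemId}, this gives
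\[
c_\eps^2\,\Phi(a)\leq\Eb[R_{\beta_\eps}(H)],\qquad
c_\eps^2\,\Eb[R_{\beta_\eps}(H)]\leq\Phi(a)+C\eps\,\Eb\big[\zeta\un_{\{a\zeta(H-1)>1\}}\big].
\]
The last term is $o(\eps)$. By the second part of Lemma \ref{LemId}, $\Phi(a(\eps))\sim\eps$.

Let $r>1$. For small $\eps$ we thus have $a(\eps/r)\leq\Phi^{-1}(\eps)\leq a(r\eps)$. Since $m$ is non-increasing, $a(\eps)/r\leq\Phi^{-1}(\eps)\leq ra(\eps)$. Hence $a\sim\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLimit}]
Assume (a), and let $a$ be defined by \eqref{defa}. By Fact \ref{DK} and Proposition \ref{Prop}\,(i), $a$ is regularly varying with an index in $[0,1)$. By \eqref{Ybounds} this index is at least $1/2$, so it equals $1/\gamma$ with $\gamma\in(1,2]$. Proposition \ref{Prop}\,(iii) gives $W_\infty\not\equiv0$. By Theorem \ref{ThReturn}, $\Phi^{-1}$ is then regularly varying with index $1/\gamma$, which proves (b).

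Assume (b), take $a=\Phi^{-1}$, and fix an environment in which $\beta_\eps/a(\eps)\to W_\infty>0$. Under $\PE$, for $j\geq1$, $T^j+1$ is a sum of $j$ independent copies of $\tau$. For $\lambda>0$,
\[
b_n\big(1-\EE[e^{-\lambda\tau/n}]\big)=\frac{\beta_{1-e^{-2\lambda/n}}}{a(2/n)}\longrightarrow W_\infty\lambda^{1/\gamma}.
\]
So $T^{\lfloor\alpha b_n\rfloor}/n$ converges in law to $\xi(\alpha W_\infty)$ for each $\alpha$. For sums of i.i.d.\ variables, this implies convergence in $D([0,\infty))$ by Skorokhod's theorem \cite[Theorem 16.14]{Kallenberg}.

The right-continuous inverse of $\alpha\mapsto T^{\lfloor\alpha b_n\rfloor}/n$ is $t\mapsto(\cL^{\lfloor nt\rfloor}+1)/b_n$. Inversion is continuous, from the Skorokhod topology to the locally uniform one, at strictly increasing unbounded paths \cite[\S13.6]{Whitt}. This proves \eqref{FCLT} under $\PE$, hence (a). The annealed statement follows by dominated convergence.
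\end{proof}

\begin{proof}[Proof of Theorem \ref{ThPhi}]
(i) Let $F(x):=x^2\Phi(1/x)$ and $\Delta(x):=L(2x)-L(x)$. Since $H\geq1$, for every $\delta>0$,
\begin{equation}\label{FL}
L(\delta x)\,\Eb[(1+\delta H)^{-2}]\leq F(x)\leq L(x)+x\Eb[W_\infty\un_{\{W_\infty>x\}}]\leq L(x)+\sum_{j\geq0}2^{-j}\Delta(2^jx).
\end{equation}
If $L$ is slowly varying, the last sum is $o(L(x))$ by Potter's bounds. Letting $x\to\infty$ and then $\delta\to0$ gives $F\sim L$.

Conversely, suppose that $F$ is slowly varying. The integrand defining $F(x)$ increases with $x$. On $\{x<W_\infty\leq2x\}$ it is multiplied by at least $4/3$ when $x$ is doubled. Hence
\[
F(2x)-F(x)\geq\tfrac13\Eb[(1+2H)^{-2}]\,\Delta(x),
\]
and $\Delta=o(F)$. By Potter's bounds and \eqref{FL}, $F\leq(1+o(1))L$. So $\Delta=o(L)$, and the monotone function $L$ is slowly varying.

(ii) Here $c_1<\infty$ and $\Eb[e^{-S_1}]=1$. Let $\tilde S$ be the random walk with $\Eb[f(\tilde S_1)]=\Eb[e^{-S_1}f(-S_1)]$. Its drift is $\psi'(2)\in(0,\infty)$, and $\Eb[e^{-\tilde S_1}]=1$. By the renewal theorem, the function $\mathcal U(y):=\sum_n\Pb(\tilde S_n\leq y)$ is finite and equivalent to $y/\psi'(2)$ as $y\to\infty$, whether or not $\tilde S$ is lattice.

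By Lemma \ref{LemG}, $z(y):=e^{-y}R(e^y)$ decreases from $c_1$ to $0$, and $z(y)\leq e^{-y}$. The same lemma and dominated convergence give
\[
xG(1/x)=\sum_{n\geq0}\Eb[z(\tilde S_n-\log x)]=-\int_{\mathbb R}\mathcal U(y+\log x)\,dz(y)\sim\frac{c_1\log x}{\psi'(2)}.
\]
Now $xG(1/x)$ is the function $F$ with $H$ replaced by $1$, and the proof of (i) only used that $H\geq1$ is finite and independent of $W_\infty$. Hence $L(x)\sim xG(1/x)$.

(iii) We have $\Phi(u)=\int_0^\infty k'(y)\Pb(W_\infty>y/u)\,dy$, where
\[
k(y):=\Eb\Big[\frac{y^2}{(1+Hy)(1+(H-1)y)}\Big]=\Eb\Big[\frac{Hy^2}{1+Hy}-\frac{(H-1)y^2}{1+(H-1)y}\Big].
\]
This function satisfies $0\leq yk'(y)\leq2k(y)\leq2\min(y,y^2)$. For fixed $x_0$, the range $y\leq x_0u$ contributes $O(u^2)$, which is negligible. On the remaining range, Potter's bounds allow dominated convergence. Thus
\[
\frac{\Phi(u)}{\Pb(W_\infty>1/u)}\longrightarrow\int_0^\infty k'(y)y^{-\gamma}dy=\gamma\int_0^\infty k(y)y^{-\gamma-1}dy.
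\]
We conclude with $\int_0^\infty hy^{1-\gamma}(1+hy)^{-1}dy=h^{\gamma-1}\pi/|\sin\pi\gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThEx}]
Put $\alpha=\gamma-1$, and call $e^{-V(x)}$ the weight of a child $x$ of the root.

\medskip
\noindent\textbf{The lattice example.}
Let $\lambda$ be large and $p=1/(1+\lambda^\alpha)$. The root has independent Poisson numbers of children of weights $\lambda$ and $1/\lambda$, with respective means $p/\lambda$ and $(1-p)\lambda$. Then $e^{\psi(t)}=p\lambda^{t-1}+(1-p)\lambda^{1-t}$. So $\psi(1)=0$, $\psi'(1)<0$ and $\kappa=\gamma$. Also $c_1=1$, and all moments of $W_1$ are finite.

The process $J_n=-S_n/\log\lambda$ is a nearest-neighbour walk on $\mathbb Z$ which steps up with probability $p$. It hits $j\geq0$ with probability $\lambda^{-\alpha j}$. If $p\leq1/4$, its mean number of visits to any $j\in\mathbb Z$ is at most $2\lambda^{-\alpha j}$. For $t_n=\lambda^{-n-1/2}$, Lemma \ref{LemG} therefore gives
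\[
\Phi(t_n)\leq t_nG(t_n)\leq\delta_\lambda t_n^\gamma,\qquad
\delta_\lambda:=2\sum_{i\in\mathbb Z}\lambda^{-\alpha(i+1/2)}\min(1,\lambda^{i+1/2})\underset{\lambda\to\infty}{\longrightarrow}0.
\]
Suppose that $\Phi$ is regularly varying. Its index is then at least $\gamma$, and the uniform convergence theorem yields $\limsup_{u\to0}u^{-\gamma}\Phi(u)\leq\delta_\lambda$.

Since $\Eb[(H-1)^{\alpha/2}]\leq\sum_{j\geq1}(2\lambda^{-\alpha/2})^j$, we have $\Pb(H\leq2)\geq1/2$ for large $\lambda$. Then \eqref{Phi} gives $\Pb(W_\infty>1/u)\leq12\,\Phi(u)$. Integrating this tail bound, we get $\limsup_{t\to0}t^{-\alpha}G(t)\leq C_\gamma\delta_\lambda$, where $C_\gamma$ depends only on $\gamma$.

On the other hand, $(G(te^{-S_j}))_j$ is a non-negative supermartingale by Lemma \ref{LemG}, and $G(1)\geq1/2$ by Jensen's inequality. Stopping when $J$ hits $n$ gives $G(\lambda^{-n})\geq\lambda^{-\alpha n}/2$. For large $\lambda$ this is a contradiction. So (b) fails, and so does (a).

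\medskip
\noindent\textbf{The example with an oscillating tail.}
Let $M,M_1,M_2,\dots$ be i.i.d., equal to $\mu$ with probability $1-p$ and to $2\mu$ with probability $p$. Let $H=1+M_1+M_1M_2+\cdots$. As $\mu\to0$,
\[
\Eb[H^{z/\mu}]\longrightarrow(1-p)e^z+pe^{2z},
\]
locally uniformly in $z\in\mathbb C$ and uniformly in $p\in[1/3,2/3]$. The limit has a simple zero at $\log\frac{1-p}{p}+i\pi$. Fix a small $\mu$. By Rouch\'e's theorem, $z\mapsto\Eb[H^{z/\mu}]$ has a unique zero within distance $1/10$ of this point, and this zero depends continuously on $p$. Its real part is above $1/2$ for $p=1/3$ and negative for $p=2/3$. We can thus choose $p$ and $\omega>0$ such that
\begin{equation}\label{zero}
\Eb[H^{\alpha+i\omega}]=0.
\end{equation}

Let $\Lambda>0$ have mean one, and density $Cx^{-1-\gamma}(2+\cos(\omega\log x))$ on $[1,\infty)$ for a small $C>0$. Given $\Lambda$, the root has independent Poisson numbers of children of weights $\mu$ and $2\mu$, with respective means $\Lambda(1-p)/\mu$ and $\Lambda p/(2\mu)$. Then $\psi(1)=0$, $e^{-S_1}$ has the law of $M$, and $W_\infty\not\equiv0$ by Biggins' theorem.

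Write $g=g_{W_\infty}$, $\rho=\rho_{W_\infty}$ and $y(t)=\Eb[g(tM)/M]$, so that $y(t)\sim t$ as $t\to0$. By the Poisson structure,
\[
\rho(t)=\Eb\big[e^{-\Lambda y(t)}-1+\Lambda y(t)\big].
\]
For $1<\operatorname{Re}s<2$ we have $\int_0^\infty(e^{-xy}-1+xy)x^{-1-s}dx=\Gamma(-s)y^s$. Hence, as $t\to0$,
\begin{equation}\label{osc}
\rho(t)=Ct^\gamma\Big(2\Gamma(-\gamma)+\operatorname{Re}\big(\Gamma(-\gamma-i\omega)t^{i\omega}\big)+o(1)\Big).
\end{equation}
Since also $\rho(t)\leq t$, the ratio $\rho(t)/t^\gamma$ is bounded on $(0,\infty)$. By Lemma \ref{LemId}, $\Phi(u)=\Eb[\rho(u\zeta H)/H]$. By \eqref{zero}, the oscillating term contributes nothing to this expectation. So $u^{-\gamma}\Phi(u)$ has a positive finite limit, and (b) holds.

Suppose that $\Pb(W_\infty>x)$ were regularly varying with index $-\gamma$. Then $\chi(t):=t-g(t)$ would be regularly varying at $0$ with index $\gamma$, by the argument used for Theorem \ref{ThPhi}\,(iii). By \eqref{rho},
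\[
\rho(t)=\chi(t)-\Eb[\chi(tM)/M]\sim(1-\Eb[M^\alpha])\,\chi(t)
\]
would be regularly varying too. This contradicts \eqref{osc}, since $\Gamma$ has no zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Coro}]
(i) We have
\[
\sum_{n\geq0}(1-\eps)^n\PE_{e^*}(X_{2n}=e^*)=\frac1{\beta_\eps},\qquad\sum_{n\geq0}(1-\eps)^n\PE(\tau>2n)=\frac{\beta_\eps}{\eps}.
\]
Moreover $\PE(X_{2n+1}=e^*)=\PE_{e^*}(X_{2n+2}=e^*)$ and $\PE(T^1=2n+1)=p^{\mathcal E}(e,e^*)P_0^{2n}(e,e)$, where $P_0$ is the kernel of the walk killed at $e^*$. By reversibility, the kernels of the walk and of the killed walk are self-adjoint contractions, so both sequences are non-increasing. The claims follow from Theorem \ref{ThReturn}, Karamata's Tauberian theorem and the monotone density theorem.

(ii) Under these hypotheses, Hu and Shi \cite[Proposition 2.4]{HS16} proved that
\[
\frac{\log n}{n}\sum_{k=1}^n\un_{\{X_k=e\}}\longrightarrow\frac{\sigma^2}{4D_\infty\,p^{\mathcal E}(e,e^*)}\in(0,\infty)\qquad\text{in $\mathbb{P}^*$-probability}.
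\]
By the law of large numbers, $\cL^n$ is equivalent to $p^{\mathcal E}(e,e^*)$ times this sum. Inverting, we get $T^k/(k\log k)\to4D_\infty/\sigma^2$ in $\mathbb{P}^*$-probability. With $\eps_k=1/(k\log k)$, this gives
\[
(1-\beta_{\eps_k})^k=\EE\big[(1-\eps_k)^{(T^k+1)/2}\big]\longrightarrow e^{-2D_\infty/\sigma^2}
\]
in $\Pb^*$-probability, that is, $k\beta_{\eps_k}\to2D_\infty/\sigma^2$. By Proposition \ref{Prop}\,(i), the deterministic sequence $ka(\eps_k)$ converges to $2D_\infty/(\sigma^2W)$, which is therefore a constant. Since $a$ is monotone, Theorem \ref{ThReturn} holds with
\[
W=D_\infty,\qquad a(\eps)=2\sigma^{-2}\eps\log(1/\eps).
\]
The first limit now follows from (i). The second follows from the proof of \eqref{FCLT}, which applies with $\gamma=1$, $\xi(\alpha)=\alpha$ and $D_\infty$ in place of $W_\infty$.
\end{proof}

\section{Proof of Proposition \ref{Prop}}\label{SecProp}

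We cut the tree along a first passage line of $V$. Before the line, \eqref{rec} is almost linear, and on the line, a law of large numbers applies. The difficulty is to choose the line so that both errors are summable along a suitable sequence of values of $\eps$, although no moment of the limit is available.

For $s\geq0$, define
\[
\cT_s:=\Big\{x\in\T;\ \max_{y\leq x}V(y)\leq s\Big\},\qquad\cO_s:=\{x\in\T\setminus\cT_s;\ x^*\in\cT_s\},
\]
\[
\nu_s:=\#\cT_s,\qquad Z_s:=\sum_{x\in\cO_s}e^{-V(x)},\qquad U_s:=\sum_{x\in\cT_s}e^{-V(x)}.
\]
Since $\Eb[S_1]\geq0$ and $\Eb[e^{S_1}]=\Eb[N]>1$, we have $\limsup_nS_n=\infty$ almost surely. By the many-to-one formula, the mean number of vertices of $\cT_s$ in generation $n$ is at most $e^s\Pb(\max_{j\leq n}S_j\leq s)$, which tends to $0$. So $\cT_s$ is finite. The same formula gives $\Eb[Z_s]=1$.

We explore the tree in the order of the potential, as is usual for general branching processes \cite{Nerman}. Start with the frontier $\{e\}$. At step $j$, choose a vertex $u_j$ of lowest potential in the frontier, breaking ties by a fixed rule. Reveal its children and their potentials, and replace $u_j$ by its children. Let $\mathcal G_j$ be the information revealed in $j$ steps. Then $\nu_s$ is a stopping time, $\cT_s=\{u_1,\dots,u_{\nu_s}\}$, and the frontier at time $\nu_s$ is $\cO_s$. At any finite stopping time, the subtrees rooted on the frontier are conditionally independent copies of $\mathcal E$. We put $\mathcal F_s:=\mathcal G_{\nu_s}$.

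The first lemma is a Seneta--Heyde norming along lines. Results of this kind, and their proof by multiplicative martingales, are due to J.~D.~Biggins and A.~E.~Kyprianou \cite{BK97,BK05}; see also \cite{ABM}. We include a proof which covers our assumptions.

\begin{lemm}\label{LemSH}
There is a positive, continuous, non-decreasing function $c$, with $c(s)\leq e^s$, such that $c(s)Z_s$ converges almost surely to a finite variable $W$. This variable is positive exactly on survival, satisfies $\Eb^*[e^{-W}]=1/2$, and its Laplace transform $\phi$ solves
\begin{equation}\label{FE}
\phi(t)=\Eb\Big[\prod_{|x|=1}\phi(te^{-V(x)})\Big].
\end{equation}
Moreover, $\Pb^*$-almost surely, $\nu_s+\#\cO_s=O(e^sZ_s)$ as $s\to\infty$.
\end{lemm}

\begin{proof}
\textbf{Counting vertices.} Choose $h_0$ such that the mean number $n_0$ of children with displacement at most $h_0$ exceeds $1$. The families revealed by the exploration are i.i.d., and $\nu_s\to\infty$ on survival. By the strong law of large numbers, $\#\cO_s\leq(\Eb[N]+o(1))\nu_s$. Likewise, the vertices of $\cT_s$ have $(n_0+o(1))\nu_s$ children with displacement at most $h_0$. At most $\nu_s$ of these children lie in $\cT_s$, and the others lie in $\cO_s$. Hence $Z_s\geq(n_0-1+o(1))\nu_se^{-s-h_0}$, which proves the last assertion.

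\smallskip
\textbf{A solution of \eqref{FE}.} Let $Y$ be a subsequential limit in law of $Y_\eps$ in $[0,\infty]$, as $\eps\to0$. Since $B_\eps\to0$ and $m(\eps)\to\infty$, \eqref{rec} shows that $Y$ has the law of $\sum_{|x|=1}e^{-V(x)}Y_x$, where the $Y_x$ are independent copies of $Y$. So $\Pb(Y=0)$ and $\Pb(Y<\infty)$ are fixed points of the generating function of $N$, and belong to $\{q,1\}$.

On extinction, $Y_\eps\to0$ by \eqref{mono}. Hence $\Eb[e^{-Y}]=(1+q)/2$, which forces $\Pb(Y=0)=q$ and $\Pb(Y<\infty)=1$. Let $\phi$ be the Laplace transform of $Y$. It solves \eqref{FE}. Set
\[
c(s):=e^s\big(1-\phi(e^{-s})\big),\qquad s\in\mathbb R.
\]
The function $\log c$ is non-decreasing and $1$-Lipschitz.

\smallskip
\textbf{Slow variation.} From any sequence tending to infinity we can extract $(s_n)$ such that $c(s_n+y)/c(s_n)$ converges locally uniformly in $y$. The limit $f$ is non-decreasing and $f(0)=1$. Write \eqref{FE} as an equation for $1-\phi(e^{-s_n-y})$, and multiply it by $e^{s_n+y}/c(s_n)$. The integrand is at most $W_1+e^yN$, and it converges to $\sum_{|x|=1}e^{-V(x)}f(y+V(x))$. Hence $f(y)=\Eb[f(y+S_1)]$.

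The non-negative martingale $f(y+S_n)$ has a finite limit, which equals $f(\infty)$ because $\limsup S_n=\infty$. So $f$ is bounded, and then $f(y)=f(\infty)$ for all $y$. We have shown that $c(s+y)/c(s)\to1$ locally uniformly in $y$. Since $e^{-s}c(s)$ is non-increasing, it follows that for each $t>0$,
\begin{equation}\label{slow}
\sup_{y\geq0}e^{-y}\Big|\frac{c(s+y-\log t)}{c(s)}-1\Big|\underset{s\to\infty}{\longrightarrow}0.
\end{equation}

\smallskip
\textbf{Convergence.} By \eqref{FE}, the product of $\phi(te^{-V(x)})$ over the frontier is a bounded $(\mathcal G_j)$-martingale. So $M_s(t):=\prod_{x\in\cO_s}\phi(te^{-V(x)})$ converges almost surely, and its limit has mean $\phi(t)$. On survival, \eqref{slow} and $\#\cO_s=O(e^sZ_s)$ give
\[
-\log M_s(t)\sim t\sum_{x\in\cO_s}e^{-V(x)}c(V(x)-\log t)\sim t\,c(s)Z_s.
\]
On extinction, $Z_s=0$ and $M_s(t)=1$ for large $s$. Therefore $c(s)Z_s$ converges to some $W\in[0,\infty]$ with $\Eb[e^{-tW}]=\phi(t)$ for all $t>0$. Thus $W$ has the law of $Y$ and vanishes on extinction. The remaining claims follow.
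\end{proof}

For $K\geq1$, let $\Omega_K$ be the event that $\inf_{x}V(x)\geq-K$ and that, for all $s\geq0$,
\[
K^{-1}\leq c(s)Z_s\leq K,\qquad\nu_s+\#\cO_s\leq Ke^s/c(s).
\]
Since $\sup_nW_n<\infty$, the potential is bounded below. With Lemma \ref{LemSH}, this gives $\Pb^*(\Omega_K)\uparrow1$ as $K\to\infty$. From now on, $C$ and $C_K$ denote finite constants which may depend on the law of $\mathcal E$, and on $K$ for the latter.

\begin{lemm}\label{LemU}
For all $s\geq0$, $\displaystyle\Eb[U_s\un_{\Omega_K}]\leq C_K\sum_{j=0}^{\lfloor s\rfloor}\frac{(1+j)^2}{c(j)}$.
\end{lemm}

\begin{proof}
The mean exit time of $S$ from an interval of length $l\geq1$ is at most $Cl^2$, whatever the starting point. This is clear if $S_1$ is a non-zero constant. Otherwise it follows from the Markov property and the Kolmogorov--Rogozin inequality $\sup_y\Pb(S_n\in[y,y+l])\leq Cl/\sqrt n$.

Each vertex of $\cT_{j+1}\setminus\cT_j$ lies in the subtree of some $x\in\cO_j$. On $\Omega_K$, the potential stays in $[-K,j+1]$ along the path from $x$ to this vertex. By the many-to-one formula, the sum of $e^{-V}$ over the vertices having this property has conditional mean at most $C(K+j+1)^2Z_j$ given $\mathcal F_j$. The event $\{Z_j\leq K/c(j)\}$ belongs to $\mathcal F_j$ and contains $\Omega_K$. Hence
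\[
\Eb[(U_{j+1}-U_j)\un_{\Omega_K}]\leq C_K(1+j)^2/c(j).
\]
In the same way, $\Eb[U_0\un_{\Omega_K}]\leq C_K$. Summing over $j$ gives the result.
\end{proof}

Write $a=a(\eps)$, $m=m(\eps)$, $Y_\eps(x)=\beta_\eps(x)/a$, and define
\[
\ell_\eps(s):=\Eb[Y_\eps\wedge e^s],\qquad v_\eps(s):=e^{-s}\Eb\big[(Y_\eps\wedge e^s)^2\big],\qquad\bar s_\eps:=\log\frac{1}{a\sqrt m}.
\]
Note that $v_\eps\leq\ell_\eps$. By \eqref{Ybounds}, $am$ is bounded, so $\bar s_\eps\to\infty$. Also by \eqref{Ybounds},
\begin{equation}\label{top}
\max\big(v_\eps(s),\ \Eb[Y_\eps]-\ell_\eps(s)\big)\leq e^{-s}\Eb[Y_\eps^2]\leq2e^{\bar s_\eps-s}m^{-1/2}.
\end{equation}

\begin{lemm}\label{LemMain}
There are $C_*<\infty$ and $\eps_0>0$ such that the following holds for $\eps\leq\eps_0$ and $0\leq s\leq\bar s_\eps$. We have $\ell_\eps(s)\leq C_*c(s)$ and, for all $K\geq1$ and $\delta\in(0,1)$,
\begin{equation}\label{main}
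\Pb\Big(\Omega_K;\ Y_\eps-\ell_\eps(s)Z_s\notin\Big[-\delta,\ \delta+\frac{U_s}{m}\Big]\Big)\leq\frac{C_K}{\delta^2}\Big(\frac{v_\eps(s)}{c(s)}+m^{-1/2}\Big).
\end{equation}
\end{lemm}

\begin{proof}
Write $\ell=\ell_\eps(s)$, $v=v_\eps(s)$ and $\Sigma:=\sum_{x\in\cO_s}e^{-V(x)}(Y_\eps(x)\wedge e^s)$.

\smallskip
\textbf{Concentration on the line.} Given $\mathcal F_s$, $\Sigma$ has mean $\ell Z_s$ and variance at most $e^{-s}v\,\#\cO_s$. The event $\{\#\cO_s\leq Ke^s/c(s)\}$ belongs to $\mathcal F_s$ and contains $\Omega_K$. So, for every $\delta>0$,
\begin{equation}\label{e1}
\Pb(\Omega_K;\ |\Sigma-\ell Z_s|>\delta)\leq\frac{Kv}{\delta^2c(s)}.
\end{equation}

\textbf{Upper bound.} Iterating $\beta_\eps(x)\leq\eps+B_\eps(x)$ over $\cT_s$ gives $Y_\eps\leq U_s/m+\sum_{x\in\cO_s}e^{-V(x)}Y_\eps(x)$. Since $\Pb(Y_\eps>e^s)\leq e^{-s}v$, a union bound over $\cO_s$ yields
\begin{equation}\label{e2}
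\Pb(\Omega_K;\ Y_\eps>\Sigma+U_s/m)\leq\frac{Kv}{c(s)}.
\end{equation}

\textbf{Lower bound.} For $z\in\cT_s\cup\cO_s$, let
\[
\theta(z):=a\sum_{x\in\cO_s,\ x\geq z}e^{V(z)-V(x)}\big(Y_\eps(x)\wedge e^s\big).
\]
On $\cO_s$ we have $\beta_\eps(z)\geq\theta(z)$. On $\cT_s$ we have $\beta_\eps(z)\geq B_\eps(z)/(1+B_\eps(z))$. The function $y\mapsto y/(1+y)$ is increasing, $1$-Lipschitz and at least $y-y^2$ on $[0,\infty)$. Induction from $\cO_s$ towards the root therefore gives
\[
\beta_\eps(z)\geq\theta(z)-\sum_{y\in\cT_s,\ y\geq z}e^{V(z)-V(y)}\theta(y)^2.
\]
Take $z=e$ and use $e^{-V(y)}\theta(y)\leq\theta(e)=a\Sigma$. We obtain
\[
Y_\eps\geq\Sigma\Big(1-\sum_{j\leq\nu_s}\theta(u_j)\Big).
\]
The event $\{j\leq\nu_s\}$ and the vertex $u_j$ are determined by $\mathcal G_{j-1}$. On this event $\Eb[\theta(u_j)\,|\,\mathcal G_{j-1}]=a\ell$, because the subtree of $u_j$ is unexplored and $\Eb[Z_t]=1$ for all $t\geq0$. Sum over $j\leq Ke^s/c(s)$ and recall that $ae^s\leq m^{-1/2}$. Markov's inequality gives, for $\delta\in(0,1)$,
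\begin{equation}\label{e3}
\Pb\big(\Omega_K;\ Y_\eps<(1-\delta)\Sigma\big)\leq\frac{K\ell}{\delta\,c(s)}\,m^{-1/2}.
\end{equation}

\textbf{The bound on $\ell$.} Fix $K$ with $\Pb^*(\Omega_K)\geq9/10$. Choose $C_*>1/c(0)$ so large that $4K^3/C_*\leq(1-q)/10$ and $e^{-C_*/(4K)}\leq1/10$. Then choose $\eps_0$ such that $2KC_*m^{-1/2}\leq(1-q)/10$ for $\eps\leq\eps_0$.

We have $\ell_\eps(0)\leq1<C_*c(0)$. If the bound failed, then by continuity $\ell_\eps(s)=C_*c(s)$ for some $s\in[0,\bar s_\eps]$. For this $s$, we have $v\leq C_*c(s)$, and $\ell Z_s\geq C_*/K$ on $\Omega_K$. Apply \eqref{e1} with $\delta=C_*/(2K)$ and \eqref{e3} with $\delta=1/2$. This gives $\Pb^*(Y_\eps\geq C_*/(4K))\geq7/10$. Hence $\Eb^*[e^{-Y_\eps}]\leq4/10$, which contradicts \eqref{defa}.

\smallskip
Finally, for any $K$, we now have $\ell Z_s\leq C_*K$ on $\Omega_K$. Apply \eqref{e1} with $\delta/2$, then \eqref{e2}, then \eqref{e3} with $\delta/(2C_*K+2)$. This proves \eqref{main}.
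\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
We already know that $Y_\eps\to0=W$ on extinction, so the almost sure statements need only be proved on survival.

\medskip
\noindent\textbf{Choice of the line.}
Let $\eta:=m^{-1/4}$ and
\[
s_\eps:=\min\{s\geq0;\ v_\eps(s)\leq\eta\,c(s)\}.
\]
By \eqref{top}, $s_\eps\leq\bar s_\eps$ for small $\eps$. By \eqref{Ybounds}, $v_\eps(s)\geq e^{-s}(1-q)^2/4$ for $s\geq0$. Since $c(s)\leq e^s$ and $\eta\to0$, it follows that $s_\eps\to\infty$.

We claim that $c$ grows exponentially up to $s_\eps$. Let $I(t):=\int_{-\infty}^tv_\eps(s)\,ds$. For $y\geq0$,
\[
y\wedge e^t\leq\int_{-\infty}^t\min(e^s,y^2e^{-s})\,ds\leq2(y\wedge e^t),
\]
so that $\ell_\eps\leq I\leq2\ell_\eps$. By Lemma \ref{LemMain}, $I\leq2C_*c$ on $[0,s_\eps]$. On $[0,s_\eps)$ we therefore have
\[
I'=v_\eps\geq\eta\,c\geq\frac{\eta I}{2C_*}.
\]
Since $I(0)\geq(1-q)/2$, this gives
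\[
c(t)\geq\frac{I(t)}{2C_*}\geq\frac{1-q}{4C_*}\,e^{\eta t/(2C_*)},\qquad0\leq t\leq s_\eps.
\]
Lemma \ref{LemU} now yields $\Eb[U_{s_\eps}\un_{\Omega_K}]\leq C_K\eta^{-3}=C_Km^{3/4}$. Combining this with Markov's inequality and \eqref{main}, we obtain, for small $\eps$ and $\delta\in(0,1)$,
\begin{equation}\label{sum}
\Pb\big(\Omega_K;\ |Y_\eps-\ell_\eps(s_\eps)Z_{s_\eps}|>2\delta\big)\leq C_K\,\delta^{-2}\,m(\eps)^{-1/4}.
\end{equation}

\medskip
\noindent\textbf{Proof of (i).}
Fix $r>1$. For large $k$, choose $\eps_k$ with $m(\eps_k)=r^k$. Put $s_k=s_{\eps_k}$ and $\lambda_k=\ell_{\eps_k}(s_k)/c(s_k)\leq C_*$. By \eqref{sum} and the Borel--Cantelli lemma, $Y_{\eps_k}-\lambda_kc(s_k)Z_{s_k}\to0$ almost surely on each $\Omega_K$. By Lemma \ref{LemSH}, it follows that $Y_{\eps_k}-\lambda_kW\to0$, $\Pb^*$-almost surely.

By \eqref{defa}, $\Eb^*[e^{-\lambda_kW}]\to1/2=\Eb^*[e^{-W}]$. Hence $\lambda_k\to1$ and $Y_{\eps_k}\to W$. For $\eps\in[\eps_{k+1},\eps_k]$, the monotonicity of $\beta_\eps/\eps$ and of $m$ gives
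\[
r^{-1}Y_{\eps_k}\leq Y_\eps\leq rY_{\eps_{k+1}}.
\]
Letting $r\downarrow1$ along a sequence proves (i).

\medskip
\noindent\textbf{Proof of (ii).}
Decomposing $W_\infty$ along $\cO_s$ gives $Z_s=\Eb[W_\infty\,|\,\mathcal F_s]$. The sets $\cT_s$ exhaust $\T$, so $Z_s\to W_\infty$. By Lemma \ref{LemSH}, $c(\infty)<\infty$ and $W=c(\infty)W_\infty$.

Apply \eqref{main} and \eqref{top} at $s=\bar s_\eps$. For every $\delta>0$, we get $\ell_\eps(\bar s_\eps)Z_{\bar s_\eps}\leq Y_\eps+\delta$ with $\Pb^*$-probability tending to $1$. Together with (i), this shows $\limsup\ell_\eps(\bar s_\eps)\leq c(\infty)$. By \eqref{top} again, $\limsup\Eb[Y_\eps]\leq c(\infty)=\Eb[W]$. Fatou's and Scheff\'e's lemmas give the convergence in $L^1$.

\medskip
\noindent\textbf{Proof of (iii).}
Now take $\eps_k=2^{-k}$. By hypothesis, $m(\eps_k)\geq2^{(1-r)k}$ for large $k$. Let $s_k:=\min(\bar s_{\eps_k},\bar s_{\eps_{k+1}})$. The monotonicity of $a$ and $m$ gives $|\bar s_{\eps_k}-\bar s_{\eps_{k+1}}|\leq\log2$. So, by \eqref{top}, for $j\in\{k,k+1\}$, both $v_{\eps_j}(s_k)$ and $\Eb[Y_{\eps_j}]-\ell_{\eps_j}(s_k)$ are exponentially small in $k$. Also $s_k\leq k$ for large $k$, so $\Eb[U_{s_k}\un_{\Omega_K}]\leq C_Kk^3$ by Lemma \ref{LemU}.

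Apply \eqref{main} with $\delta=k^{-2}$, Markov's inequality and the Borel--Cantelli lemma. We get, $\Pb^*$-almost surely,
\[
Y_{\eps_j}=\Eb[Y_{\eps_j}]\,Z_{s_k}+O(k^{-2}),\qquad j\in\{k,k+1\}.
\]
Since $Y_{\eps_j}\to W>0$, two consecutive terms of the sequence $Y_{\eps_k}/\Eb[Y_{\eps_k}]$ have ratio $1+O(k^{-2})$. This sequence therefore has a positive limit, so $\Eb[Y_{\eps_k}]$ is bounded. By Fatou's lemma, $\Eb[W]<\infty$. Iterating \eqref{FE} and using Jensen's inequality,
\[
1>\phi(1)=\Eb\Big[\prod_{|x|=n}\phi(e^{-V(x)})\Big]\geq\Eb\big[e^{-\Eb[W]\,W_n}\big]\underset{n\to\infty}{\longrightarrow}\Eb\big[e^{-\Eb[W]\,W_\infty}\big].
\]
Hence $W_\infty\not\equiv0$.
\end{proof}

\end{document}
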